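\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Xan}{X^{\an}}
\newcommand{\Xsa}{X^{\sa}}
\DeclareMathOperator{\HH}{H}
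\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cyc}{cyc}

\title[Tropical cohomology from tropicalizations]{Computing tropical cohomology of analytic spaces from tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the tropical Dolbeault cohomology of a Berkovich analytification is the direct limit of the tropical cohomology of its tropicalizations. This was known for compact supports and was thought to fail without them. We further show that a single smooth tropicalization computes the cohomology of the Berkovich space, with integral coefficients, in every dimension and over every complete non-archimedean field. This answers a question of Jell and confirms an expectation of Shaw.
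\end{abstract}

\maketitle

\section{Introduction}

Chambert-Loir and Ducros \cite{CLD} attach to a Berkovich space a double complex of real-valued forms, built from superforms on tropicalizations. Its $d''$-cohomology is called tropical Dolbeault cohomology. On a tropical variety the same construction yields, by \cite{JSS}, the tropical cohomology of Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ}, which can be computed by linear algebra. One would therefore like to read off the cohomology of a Berkovich space from its tropicalizations.

Let $K$ be a complete non-archimedean field and $X$ a variety over $K$. For a subring $R\subset\R$, Jell \cite{Jell} defined groups $\HH^{p,q}(\Xan,R)$ that recover tropical Dolbeault cohomology when $R=\R$. A closed embedding $\varphi$ of $X$ into a toric variety induces maps
\begin{align}
\label{eq1} \trop^*&\colon \HH^{p,q}(\Trop_\varphi(X),R)\to \HH^{p,q}(\Xan,R),\\
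\label{eq2} \trop^*&\colon \HH^{p,q}_c(\Trop_\varphi(X),R)\to \HH_c^{p,q}(\Xan,R).
\end{align}
Jell proved that \eqref{eq2} becomes an isomorphism in the limit over all $\varphi$. He also proved that both maps are injective if $R=\R$ and $\Trop_\varphi(X)$ is smooth \cite[Theorems 1.1 and 1.2]{Jell}.

In this paper we strengthen both theorems. First, we remove the condition on supports. Let $e$ be the characteristic exponent of $K$, so $e=1$ in characteristic zero.

\begin{thm}[Theorem \ref{thm limit}]\label{intro1}
Let $X$ be any $K$-scheme that admits a closed embedding into a toric variety. Then the kernel and cokernel of
\[
\varinjlim_\varphi \HH^{p,q}(\Trop_\varphi(X),R)\to \HH^{p,q}(\Xan,R)
\]
are killed by a power of $e$. In particular, this map is an isomorphism for tropical Dolbeault cohomology over every $K$, and for $R=\Z$ if $K$ has characteristic zero.
\end{thm}

There is no condition on the singularities of $X$ or on the residue field of $K$. In \cite[Remark 5.10]{Jell} it is asserted that this statement fails for $R=\R$. The argument sketched there uses a vanishing claim to which we give a counterexample in Remark \ref{rem counter}.

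Second, we replace injectivity by bijectivity. This holds integrally and locally on the tropicalization.

\begin{thm}[Theorem \ref{thm smooth}]\label{intro2}
Let $X$ be a variety such that $\Trop_\varphi(X)$ is smooth. Then \eqref{eq1} and \eqref{eq2} are isomorphisms for all $K$ and $R$. The same is true for every open subset of $\Trop_\varphi(X)$ and its preimage in $\Xan$.
\end{thm}

This answers \cite[Question 11.4]{Jell}, where the expectation of a positive answer is attributed to Shaw. In fact we only need smoothness within each torus orbit, so the result also covers singular toric varieties. As consequences we obtain Poincar\'e duality for $\Xan$ under the hypothesis of Theorem \ref{intro2}, and an answer to \cite[Question 11.5]{Jell} on cycle classes.

For Mumford curves over algebraically closed fields, the bijectivity of \eqref{eq1} is contained in \cite{JW} and \cite[Example 10.5]{Jell}. In higher dimension, the closest earlier work is by Mikami \cite{Mik}. He computes $\HH^{p,q}(\Xan,\Q)$ for smooth $X$ over a trivially valued field, and deduces a spectral sequence for projective semistable families over a curve. For certain complex families he identifies $\HH^{p,q}(\Xan,\Q)$ with a weight-graded piece of the limit cohomology. Where both this and the main theorem of \cite{IKMZ} apply, a dimension count shows that \eqref{eq1} is bijective for $R=\R$.

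We take two ideas from \cite{Mik}: stalks should be described by tropical Milnor $K$-groups, and the key computation concerns the affine line. We carry out this computation with integral coefficients over valued fields of arbitrary rank. Higher rank is needed because the limit in Theorem \ref{intro1} is the cohomology of a spectral space $\Xsa\supset\Xan$ whose additional points are such valuations. This space is close in spirit to the constructions of \cite{HL} and \cite{CEY}.

The paper is organized as follows. Section \ref{sec K} introduces the coefficient sheaves and Section \ref{sec sa} the space $\Xsa$. Section \ref{sec line} treats the affine line. Theorems \ref{intro1} and \ref{intro2} are proved in Sections \ref{sec limit} and \ref{sec smooth}, which are independent of each other. Section \ref{sec appl} gives applications and Section \ref{sec open} records what remains open.

\section*{Notations and conventions}

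The absolute value of $K$ may be trivial. Schemes are separated and of finite type over $K$, and a variety is a geometrically integral scheme. We always denote by $R$ a subring of $\R$, and we put $\T=\R\cup\{-\infty\}$. Numbered references to \cite{Jell} are to the arXiv version.

A toric variety $Y_\Sigma$ has character lattice $M$, affine charts $U_\sigma=\Spec K[S_\sigma]$ and orbits $O(\sigma)$. The orbit $O(\sigma)$ has character lattice $M(\sigma)=M\cap\sigma^\perp$ and tropicalization $N(\sigma)$. For a closed embedding $\varphi\colon X\to Y_\Sigma$ we write $P_\varphi=\Trop_\varphi(X)$. The map $\trop_\varphi\colon\Xan\to P_\varphi$ is proper and surjective. An embedding $\varphi'$ \emph{refines} $\varphi$ if $\varphi=\psi\circ\varphi'$ for an affine map $\psi$ of toric varieties. Limits over $\varphi$ are taken along refinements. They are filtered, since we can form products of embeddings.

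\section{Tropical cohomology and tropical Milnor $K$-groups}\label{sec K}

\subsection{The coefficient sheaves}

Each $P_\varphi\cap N(\sigma)$ is the support of a finite polyhedral complex with rational slopes. We write $\mathbb{L}(\tau)$ for the linear space of a polyhedron $\tau$. Near a point $w\in P_\varphi\cap N(\sigma)$, the elements of $\Lambda^pM(\sigma)$ define $(p,0)$-superforms. These generate a sheaf of abelian groups $\F^p$ on $P_\varphi$ with stalks
\begin{equation}\label{eq stalk}
\F^p_w=\Lambda^pM(\sigma)\big/\{\alpha : \alpha|_{\mathbb{L}(\tau)}=0\text{ for all polyhedra }\tau\ni w\text{ of }P_\varphi\cap N(\sigma)\}.
\end{equation}
The stalks of the sheaf $\F^p$ on $\Xan$ are the direct limits of these groups over all tropical charts. We put $\F^p_R=\F^p\otimes R$ and
\[
\HH^{p,q}(-,R)=\HH^q(-,\F^p_R),\qquad \HH^{p,q}_c(-,R)=\HH^q_c(-,\F^p_R).
\]
By \cite[Section 3 and Corollary 8.11]{Jell}, this agrees with Jell's definition. For $R=\R$ it is the $d''$-cohomology of forms, by \cite{JSS} and \cite[Theorem 8.12]{Jell}.

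\subsection{Valued fields}

A \emph{valued field} is an extension $L$ of $K$ with a valuation $|\cdot|\colon L^\times\to G$ of arbitrary rank that extends the absolute value of $K$. The following is an integral version, over a valued base, of the tropical Milnor $K$-groups of \cite{Mik}. The link with Milnor $K$-theory goes back to Liu \cite{Liu}.

\begin{defn}
A \emph{tangent vector} of $L$ is a homomorphism $\delta\colon L^\times/K^\times\to\Delta$ to an ordered $\Q$-vector space such that $(|\cdot|,\delta)$ is a valuation with values in the lexicographic product $G\times\Delta$. We define
\[
F^p(L)=\Lambda^pL^\times\Big/\bigcap_\delta\ker\big(\Lambda^p\delta\colon\Lambda^pL^\times\to\Lambda^p_\Q\Delta\big).
\]
These groups form a graded ring. The class of $f\in L^\times$ is denoted by $\{f\}$.
\end{defn}

\begin{lem}\label{lem F}
\begin{enumerate}
\item We have $\{1+f\}=0$ if $|f|<1$, and $\{f\}\{1-f\}=0$ for all $f\neq0,1$. So $F^p(L)$ is a quotient of the Milnor $K$-group $K^M_p(L)$.
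\item For an extension $L'/L$ of valued fields, $F^p(L)\to F^p(L')$ is injective. It is bijective if the extension is immediate.
\item If $L(t)$ is valued so that $|t|$ has infinite order modulo $|L^\times|$, then $(\alpha,\beta)\mapsto\alpha+\{t\}\beta$ is an isomorphism $F^p(L)\oplus F^{p-1}(L)\to F^p(L(t))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v=(|\cdot|,\delta)$. If $|f|<1$, then $v(1+f)=v(1)$. In general two of $v(1)$, $v(f)$, $v(1-f)$ agree, so $\delta(f)\wedge\delta(1-f)=0$.

(ii) A homomorphism $\delta\colon L^\times/K^\times\to\Delta$ is a tangent vector if and only if its restriction to $\{|f|=1\}$ is induced by a valuation of the residue field. Since $\Delta$ is divisible, this valuation extends to a $\Delta$-valued valuation of the residue field of $L'$. This extends $\delta$ to $L^\times\cdot\{f\in L':|f|=1\}$, and by divisibility we can extend further to $L'^\times$. So every tangent vector extends, which gives injectivity. In the immediate case $L'^\times=L^\times(1+\mathfrak m_{L'})$, and surjectivity follows from (i).

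(iii) Every element of $L(t)^\times$ is of the form $ct^n(1+f)$ with $c\in L^\times$ and $|f|<1$. This gives surjectivity. For a tangent vector $\delta$ of $L$, the rule $ct^n(1+f)\mapsto(\delta(c),n)\in\Delta\oplus\Q$ is a tangent vector of $L(t)$. Its value on $\alpha+\{t\}\beta$ determines $\Lambda^p\delta(\alpha)$ and $\Lambda^{p-1}\delta(\beta)$. This gives injectivity.
\end{proof}

\section{The real spectrum of a Berkovich space}\label{sec sa}

In this section we express the limit in Theorem \ref{intro1} as the cohomology of a single space.

\subsection{Real spectra}

We refer to \cite[Chapter 7]{BCR} for the real spectrum $\Sper$ of a ring and for the spectral space $\widetilde P$ of a semialgebraic set $P$. In a real spectrum, the specializations of a point form a chain. We use the following facts.
\begin{itemize}
\item[(a)] Cohomology of spectral spaces commutes with filtered colimits of sheaves and with cofiltered limits along spectral maps. It vanishes above the Krull dimension \cite[Tags 0A37, 0A3G]{Stacks}.
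\item[(b)] If the specializations of each point of a spectral space form a chain, then restriction to the subspace of closed points preserves the cohomology of every sheaf \cite{CC}.
\item[(c)] If $P$ is semialgebraically contractible over a real closed field, then constant sheaves on $\widetilde P$ have the cohomology of a point \cite{Delfs}.
\item[(d)] Let $P$ be locally compact and semialgebraic over $\R$, and let $\G$ be a sheaf on $P$ that is locally constant along a semialgebraic stratification. Its direct image $\widetilde\G$ on $\widetilde P$ satisfies $\HH^*(\widetilde P,\widetilde\G)=\HH^*(P,\G)$. For an open simplex $s$ of a compatible triangulation, the stalks of $\widetilde\G$ on $\widetilde s$ are the stalks of $\G$ on $s$.
\end{itemize}
For (d), note that by the triangulation theorem open stars of simplices give neighborhood bases in $\widetilde P$. The cohomology of $\G$ on the open star of $s$ is its stalk on $s$, placed in degree zero \cite[Proposition 8.1.4]{KS}.

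\begin{defn}
For any $K$-algebra $A$, let $(\Spec A)^{\sa}$ be the closed subspace of $\Sper\R[T_f:f\in A]$ given by
\[
T_f\geq0,\quad T_{fg}=T_fT_g,\quad T_{f+g}\leq\max(T_f,T_g),\quad T_c=|c|\ \ (c\in K).
\]
Its points are represented by multiplicative seminorms on $A$ with values in real closed fields $\Rc\supset\R$. For a scheme $X$, gluing gives a spectral space $\Xsa$. Adjoining one more variable $r\geq0$ gives a spectral space $\Xsa_+$.
\end{defn}

A point $\xi\in\Xsa$ has a support in $X$. The residue field $\kappa(\xi)$ of the support is a valued field. The subspaces of $\R$-valued points of $\Xsa$ and $\Xsa_+$ are $\Xan$ and $\Xan\times[0,\infty)$.

\subsection{Comparing with tropicalizations}

The next lemma is a variant of \cite[Theorem 4.2]{FGP}.

\begin{lem}\label{lem embed}
Let $\varphi\colon X\to Y_\Sigma$ be a closed embedding and $f$ a regular function on $X\cap U_\sigma$. Then $\varphi$ has a refinement $\varphi'$, with target affine over $Y_\Sigma$, that is given over $U_\sigma$ by $(\varphi,f)\colon X\cap U_\sigma\to U_\sigma\times\A^1$.
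\end{lem}

\begin{proof}
Lift $f$ to $U_\sigma$. The lift is a global section of $\Oc(D)$ for an effective invariant Weil divisor $D$ disjoint from $U_\sigma$. The relative spectrum of $\bigoplus_{n\geq0}\Oc(-nD)$ is a toric variety over $Y_\Sigma$, and multiplication by the powers of $f$ defines a section. Compose $\varphi$ with this section.
\end{proof}

\begin{prop}\label{prop sa}
The pullback of $\Lambda^p\Oc_X^\times$ to $\Xsa$ has a quotient $\F^p$ with stalks $F^p(\kappa(\xi))$. Its restriction to $\Xan$ is the sheaf $\F^p$ of Section \ref{sec K}. If $X$ admits a closed embedding into a toric variety, then $\Xsa=\varprojlim\widetilde P_\varphi$ and
\[
\HH^q(\Xsa,\F^p_R)=\varinjlim_\varphi\HH^{p,q}(P_\varphi,R).
\]
\end{prop}

\begin{proof}
The first two assertions are local, so we may assume that $X$ embeds. We use multiplicative coordinates on $P_\varphi$. It is then semialgebraic, and its polyhedra $\tau$ are defined by monomial inequalities. Thus $\tau(G)$ makes sense for any divisible ordered group $G\supset\R_{>0}$. The ideal of $X\cap O(\sigma)$ has a finite tropical basis \cite[Theorem 2.6.6]{MS}. By quantifier elimination for divisible ordered groups, this implies:
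\begin{itemize}
\item[$(*)$] A $G$-valued valuation on a residue field of $X\cap O(\sigma)$, extending the one on $K$, tropicalizes into $\tau(G)$ for some polyhedron $\tau$ of $P_\varphi\cap N(\sigma)$.
\end{itemize}
Taking $G=\Rc_{>0}$, we obtain a spectral map $\Xsa\to\varprojlim\widetilde P_\varphi$. By Lemma \ref{lem embed}, every quasi-compact open subset of $\Xsa$ comes from some $\widetilde P_\varphi$, so the map is an embedding. Its image is closed in the constructible topology, and dense in it because $\Xan\to P_\varphi$ is surjective. Hence the map is a homeomorphism.

By (a) and (d), it remains to show that the colimit of the pullbacks of the sheaves $\widetilde\F^p$ has stalks $F^p(\kappa(\xi))$. Let $\xi$ have values in $\Rc$, support in $O(\sigma)$ and image $w\in\widetilde P_\varphi$. By (d), the stalk $\widetilde\F^p_w$ is given by \eqref{eq stalk}, where $\tau$ now runs over the polyhedra with $w\in\tau(\Rc_{>0})$.

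Let $\delta$ be a tangent vector of $\kappa(\xi)$. By $(*)$ we have $(w,\delta)\in\tau(\Rc_{>0}\times\Delta)$ for some $\tau$. Then $w\in\tau(\Rc_{>0})$, and $\delta$ kills the characters that are constant on $\tau$. So $\Lambda^pM(\sigma)\to F^p(\kappa(\xi))$ factors through $\widetilde\F^p_w$. By Lemma \ref{lem embed}, the resulting map from the colimit is surjective.

For injectivity, let $\alpha\in\Lambda^pM(\sigma)$ be non-zero in the colimit. For each finite set $I$ of regular functions on $X\cap U_\sigma$, choose a refinement in which they become characters, and let $w_I$ be the image of $\xi$. There is a polyhedron $\tau_I$ through $w_I$ on which $\alpha$ does not vanish. Choose a real vector $\delta_I$ in the tangent cone of $\tau_I$ at $w_I$ that lies in no proper rational subspace of $\mathbb{L}(\tau_I)$. We view $\delta_I$ as a homomorphism from characters to the $\Q$-vector space $\R$. Then
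\[
\Lambda^p\delta_I(\alpha)\neq0\quad\text{and}\quad(w_I,\delta_I)\in\tau_I(\Rc_{>0}\times\R).
\]
The axioms of a seminorm over $K$ that involve only elements of $I$ hold at the real points of $\tau_I$, hence at $(w_I,\delta_I)$. Therefore the ultraproduct of the $\delta_I$, along an ultrafilter containing all sets $\{I:I\supset I_0\}$, is a tangent vector $\delta$ of $\kappa(\xi)$. The kernel of $\delta$ on $M(\sigma)$ is finitely generated, so some $\delta_I$ vanishes on it. It follows that $\Lambda^p\delta(\alpha)\neq0$.
\end{proof}

For an arbitrary $K$-algebra $A$, passing to the limit over finitely generated subalgebras gives a sheaf $\F^p$ on $(\Spec A)^{\sa}$ with the same description of stalks. Note also that $\F^p$ restricts to $\F^p$ on any subscheme, and does not see nilpotents.

\subsection{Base change}

Let $t$ be the coordinate on $\A^1$. Setting $r=|t|$ defines a map
\[
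\rho\colon(X\times\A^1)^{\sa}\to\Xsa_+ .
\]
We also write $\rho$ for the proper map $(X\times\A^1)^{\an}\to\Xan\times[0,\infty)$.

\begin{lem}\label{lem bc}
Let $\pi$ be either $\rho\colon(X\times\A^1)^{\sa}\to\Xsa_+$ or the map $Y^{\sa}\to\Xsa$ induced by a projective morphism. Then $\pi$ is closed, and $(\mathrm R^q\pi_*\G)_\xi=\HH^q(\pi^{-1}(\xi),\G)$ for every sheaf $\G$.
\end{lem}

\begin{proof}
We may assume that $X$ is affine. Any two points of the source then lie in a common affine chart, so the specializations of a point form a chain.

Let $\eta$ be an $\Rc$-valued point of the source. A specialization of $\pi(\eta)$ is obtained by reduction modulo the maximal ideal of a convex subring $O\subset\Rc$ that contains all values of $\pi(\eta)$ \cite[Section 10.2]{BCR}. In the projective case, choose a standard chart of $\PP^n_X$ whose coordinates have absolute value at most $1$ at $\eta$. In both cases the ultrametric inequality shows that $O$ contains all values of $\eta$, so we can reduce $\eta$ as well. Thus specializations lift along the spectral map $\pi$, and $\pi$ is closed.

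By (a), the stalk at $\xi$ is the cohomology of the preimage of the set of generizations of $\xi$. Since specializations lift, this preimage has the same closed points as $\pi^{-1}(\xi)$. We conclude by (b).
\end{proof}

\section{The affine line}\label{sec line}

In this section, $\Rc\supset\R$ is a real closed field, $r\in\Rc_{>0}$, and $L$ is a valued field with values in $\Rc$. We extend the valuation to an algebraic closure $\overline L$. Let
\[
S(L)\subset\Sper\Rc[T_f:f\in L[t]]
\]
be the closed subspace of seminorms that extend the valuation of $L$ and satisfy $|t|=r$. It carries the pullback of $\F^p$ from $(\Spec L[t])^{\sa}$. The fibers of $\rho$ over points with $r>0$ are of this form. We write $\eta_{a,s}$ for the Gauss seminorm with center $a$ and radius $s$.

Let $A\subset\overline L$ be a finite set containing $0$. Given a point of $S(\overline L)$, choose $a\in A$ for which $s=|t-a|$ is minimal. Then $|t-b|=\max(|a-b|,s)$ for all $b\in A$. Put $\gamma_a(s)=(\max(|a-b|,s))_{b\in A}$, and let $\Gamma_A\subset\Rc^A$ be the union of the point $\gamma_0(r)$ and the paths $\gamma_a([0,r])$ for $a\in A$ with $|a|=r$. This is a tree with root $\gamma_0(r)$ and leaves $\gamma_a(0)$. Since $\gamma_a(s)$ is attained at $\eta_{a,s}$, the map $(|t-b|)_{b\in A}$ sends $S(\overline L)$ onto $\widetilde\Gamma_A$. As polynomials split over $\overline L$, we get $S(\overline L)=\varprojlim\widetilde\Gamma_A$. The map $S(\overline L)\to S(L)$ is surjective, because all extensions of the valuation to $\overline L$ are conjugate.

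\begin{lem}\label{lem tree}
The space $S(L)$ has Krull dimension at most one, and constant sheaves on it have the cohomology of a point.
\end{lem}

\begin{proof}
Let $I\subset L[t]$ be a finite set that is stable under the Hasse derivatives $f\mapsto f^{[k]}$. Let $A$ contain the roots of its non-zero elements. The image of $S(L)$ under $(|f|)_{f\in I}$ is $\widetilde S_I$, where $S_I\subset\Rc^I$ is the image of $\Gamma_A$ under a monomial map. So $\dim S_I\leq1$ and $S(L)=\varprojlim\widetilde S_I$.

We use Berkovich's contraction of the disc \cite{Ber}. For a point of $S(L)$ and $0\leq s\leq r$, the rule $f\mapsto\max_k|f^{[k]}|s^k$ is again a point of $S(L)$, since it is the Gauss norm of radius $s$ of $f(t+u)$ as a polynomial in $u$. It is the given point for $s=0$ and $\eta_{0,r}$ for $s=r$. The same formula defines a semialgebraic contraction of $S_I$. Now apply (a) and (c).
\end{proof}

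\begin{prop}\label{prop circle}
We have $\HH^q(S(L),\F^p)=0$ for $q>0$. The map $(\alpha,\beta)\mapsto\alpha+\{t\}\beta$ is an isomorphism
\begin{equation}\label{eq circle}
F^p(L)\oplus F^{p-1}(L)\to\HH^0(S(L),\F^p).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: vanishing.} Let $L^h$ be the henselization. A valued field $E\supset L$ has exactly one valued compositum with $L^h$, namely the one inside $E^h$. So $S(L^h)\to S(L)$ is bijective and induces immediate extensions of valued fields. It is closed by the argument of Lemma \ref{lem bc}, as all values are bounded by elements of $\Rc$. By Lemma \ref{lem F}(ii), we may thus assume in this step that $L$ is henselian.

A closed point $a$ of $\A^1_L$ is then the support of at most one point of $S(L)$, which is closed and which we also call $a$. The tame symbols give an exact sequence of sheaves on $S(L)$,
\[
0\to\mathcal K\to\underline{K^M_p(L(t))}\to\bigoplus_{a\in S(L)}i_{a*}K^M_{p-1}(L(a))\to0,
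\]
whose middle term is constant. By Milnor's theorem \cite[Theorem 7.2.1]{GS}, the sum of the tame symbols over all closed points of $\A^1_L$ is surjective. Together with Lemma \ref{lem tree}, this gives $\HH^1(S(L),\mathcal K)=0$.

The kernel of the tame symbol at $a$ is generated by symbols of functions that are invertible at $a$, and evaluation at $a$ is well defined on it \cite[Section 7.1]{GS}. Hence $\mathcal K$ surjects onto $\F^p$. Since $S(L)$ has cohomological dimension at most one, the vanishing follows.

\emph{Step 2: reduction to $L=\overline L$.} Let $\varepsilon>0$ be infinitesimal over $\Rc$. In $(\Spec L[t])^{\sa}$, the point $\eta_{0,r+\varepsilon}$ is a generization of $\eta_{0,r}$, and Lemma \ref{lem F}(iii) applies to it. Taking the germ at $\eta_{0,r}$ and generizing gives a left inverse of \eqref{eq circle}, compatible with extension of $L$. We have to show that this left inverse is injective. By Lemma \ref{lem F}(ii), pullback of sections to $S(\overline L)$ is injective. So it suffices to prove that \eqref{eq circle} is surjective when $L=\overline L$.

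\emph{Step 3: residues.} Let $L=\overline L$ and let $\omega$ be a global section. For $a\neq b$, the Steinberg relation reads
\[
(\{t-a\}-\{b-a\})(\{t-b\}-\{b-a\})=0 .
\]
By this relation and quasi-compactness, there are a finite set $A$ and a finite semialgebraic open cover of $\Gamma_A$ such that over each member
\begin{equation}\label{eq local}
\omega=\alpha+\sum_{a\in A}\{t-a\}\beta_a,\qquad\alpha\in F^p(L),\ \beta_a\in F^{p-1}(L),
\end{equation}
with $\beta_a=0$ if that member contains the leaf $\gamma_a(0)$. Subdivide $\Gamma_A$ so that each member is a union of vertices and open edges.

For an edge $\ell$, let $A_\ell$ be the set of $a\in A$ whose leaf is separated from the root by $\ell$, and fix $a_\ell\in A_\ell$. Over the interior of $\ell$, Lemma \ref{lem F}(i) gives $\{t-a\}=\{t-a_\ell\}$ for $a\in A_\ell$, and $\{t-a\}=\{a_\ell-a\}$ otherwise. So there
\[
\omega\in F^p(L)+\{t-a_\ell\}\res_\ell,\qquad\res_\ell:=\sum_{a\in A_\ell}\beta_a .
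\]
Over $\ell$ there is a point $\eta_{a_\ell,s+\varepsilon}$. By Lemma \ref{lem F}(iii) at this point, $\res_\ell$ does not depend on the choice of \eqref{eq local}. Now use a single expression \eqref{eq local} around each vertex. At a leaf we find $\res_\ell=0$. At any other vertex except the root, the residue of the edge towards the root is the sum of the residues of the remaining edges. By induction from the leaves, all residues vanish.

Consequently the germs of $\omega$ over open edges lie in $F^p(L)$. The same holds over the leaves, where the stalk is $F^p(L)$. Over any other vertex $\gamma_b(s)$, we still have $\{t-a\}=\{t-a_\ell\}$ for each edge $\ell$ leading away from the root and each $a\in A_\ell$. So these terms of \eqref{eq local} cancel. If $s<r$, the remaining $a$ satisfy $\{t-a\}=\{b-a\}$. At the root they satisfy $\{t-a\}=\{a\}$ if $|a|>r$, and $\{t-a\}=\{t\}$ if $|a|<r$.

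Put $\beta=\sum_{|a|<r}\beta_a$, using the expression at the root. Away from the root, the germs of $\{t\}$ lie in $F^1(L)$. Hence all germs of $\omega-\{t\}\beta$ lie in the constant subsheaf $F^p(L)\subset\F^p$. Since $S(L)$ is connected, this section is constant.
\end{proof}

Denote by $\pr$ the projection that forgets $r$. A subscript $r>0$ means restriction to $\{r>0\}$ followed by extension by zero.

\begin{thm}\label{thm line}
For every scheme $X$, the map $(\alpha,\beta)\mapsto\alpha+\{t\}\beta$ induces an isomorphism
\[
\pr^{-1}\F^p_R\oplus(\pr^{-1}\F^{p-1}_R)_{r>0}\to\mathrm R\rho_*\F^p_R ,
\]
both on $\Xsa_+$ and on $\Xan\times[0,\infty)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem bc}, respectively by proper base change, we can check this on fibers. Since $R$ is flat over $\Z$, we may take $R=\Z$. For $r=0$ the fiber is a point. For $r>0$ we apply Proposition \ref{prop circle}. In the analytic case we have $\Rc=\R$, and the fiber is the set of $\R$-valued points of $S(L)$. All values on $S(L)$ are bounded by real numbers, so these are exactly the closed points, and (b) applies.
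\end{proof}

\begin{cor}\label{cor homotopy}
Pullback along $X\times\A^1\to X$ is an isomorphism on $\HH^*((-)^{\sa},\F^p_R)$ and on $\HH^*((-)^{\an},\F^p_R)$.
\end{cor}

\begin{proof}
Restriction to $r=0$ preserves the cohomology of $\pr^{-1}\F^p_R$. On $\Xan\times[0,\infty)$ this is the homotopy invariance of sheaf cohomology. On $\Xsa_+$ we may assume that $X$ is affine. Then $\Xsa_+$ is the limit of the spectral spaces of $P_\varphi\times[0,\infty)$, and (a) and (d) reduce us to homotopy invariance on these. So the first summand in Theorem \ref{thm line} contributes the cohomology of $X$, and the second contributes nothing.
\end{proof}

\section{Cohomology without supports}\label{sec limit}

In this section we fix $p$ and $R$. Let $C(X)$ be the cone of the restriction map
\[
\mathrm R\Gamma(\Xsa,\F^p_R)\to\mathrm R\Gamma(\Xan,\F^p_R).
\]
Using Godement resolutions, we regard $C$ as a presheaf of complexes on schemes. For a scheme over a finite extension $K'$ of $K$, it does not matter which of the two base fields we use: the valuation of $K$ extends uniquely to $K'$, and tangent vectors vanish on $K'^\times$. We study $C$ by a d\'evissage that is standard for motives, see for example \cite{Kelly}.

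\begin{lem}\label{lem descent}
The complex $C(X)$ is acyclic if $X$ is projective. Further, let $\pi\colon Y\to X$ be a morphism, $Z\subset X$ a closed subscheme and $E=\pi^{-1}(Z)$.
\begin{enumerate}
\item If $\pi$ is projective and an isomorphism over $X\setminus Z$, there is a distinguished triangle $C(X)\to C(Y)\oplus C(Z)\to C(E)$.
\item If $\pi$ is \'etale and an isomorphism over $Z$, there is a distinguished triangle $C(X)\to C(Y)\oplus C(X\setminus Z)\to C(Y\setminus E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be projective. Every point of $\Xsa$ lies in a standard chart on which its values are bounded by real numbers, so it specializes to an $\R$-valued point. Thus $\Xan$ is the set of closed points of $\Xsa$, and we use (b).

We prove (i) and (ii) for $\Xsa$. The same arguments apply to $\Xan$. For (i), Lemma \ref{lem bc} shows that $\mathrm R\pi_*$ takes the extension by zero of $\F^p_R$ from $Y\setminus E$ to its extension by zero from $X\setminus Z$. So the pairs $(X,Z)$ and $(Y,E)$ have the same relative cohomology.

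For (ii), we show that $\pi$ is a local homeomorphism, identifying the sheaves $\F^p$, at each point with support $y\in E$. This implies that cohomology with supports in $Z$ and in $E$ agree. By the local structure of \'etale maps, we may replace $X$ by $\Spec A$ and $Y$ by $\Spec A[t]/(f)$. Here $f=\sum a_it^i$ is monic, $t(y)=a_0(y)=0$, and $a_1$ is a unit. Put
\begin{align*}
V&=\{|a_0|^{i-1}|a_i|<|a_1|^i\text{ for all }i\geq2\}\subset\Xsa,\\
W&=\pi^{-1}(V)\cap\{|a_1t|\leq|a_0|\}.
\end{align*}
The set $V$ is open, and $W$ contains all points with support $y$. For $\xi\in V$, the Newton polygon shows that $f$ has exactly one root with $|a_1t|\leq|a_0|$, and this root lies in $\kappa(\xi)^h$. So $W\to V$ is bijective and induces immediate extensions. It is closed by Lemma \ref{lem bc}. Finally, $W$ is open, since it is also cut out in $\pi^{-1}(V)$ by the conditions $|a_it^{i-1}|<|a_1|$ for $i\geq2$.
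\end{proof}

\begin{prop}\label{prop snc}
Let $X$ be the complement of a strict normal crossings divisor, with smooth strata, in a smooth projective scheme. Then $C(X)$ is acyclic.
\end{prop}

\begin{proof}
By Corollary \ref{cor homotopy} and Lemma \ref{lem descent}(ii), $C$ is $\A^1$-invariant and satisfies Nisnevich descent. Write $C_Z(Y)$ for the homotopy fiber of $C(Y)\to C(Y\setminus Z)$. For a smooth closed subscheme $Z$ of a smooth scheme $Y$, with normal bundle $\mathcal N$, homotopy purity \cite[Section 3, Theorem 2.23]{MV} and excision give
\[
C_Z(Y)\simeq C_Z(\mathcal N)\simeq C_Z(\PP(\mathcal N\oplus\Oc)).
\]

Let $X=\overline X\setminus(D_1\cup\dots\cup D_m)$ with smooth divisors $D_i$, which we allow to be disconnected. We use induction on $m$. The case $m=0$ is in Lemma \ref{lem descent}. Put $Y=\overline X\setminus(D_1\cup\dots\cup D_{m-1})$ and $Z=Y\cap D_m$. By induction, $C$ is acyclic on $Y$, on $Z$ and on $\PP(\mathcal N\oplus\Oc)$. It is then also acyclic on $\PP(\mathcal N\oplus\Oc)\setminus Z$, which is a line bundle over $Z$. Hence $C_Z(Y)$ is acyclic, and so is $C(Y\setminus Z)=C(X)$.
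\end{proof}

\begin{lem}\label{lem trace}
Let $\pi\colon Y\to X$ be a finite flat morphism of degree $d$ between integral schemes. Then multiplication by $d$ on $\HH^*(C(X))$ factors through $\HH^*(C(Y))$.
\end{lem}

\begin{proof}
The fibers of $Y^{\sa}\to\Xsa$ are finite and discrete, and the preimage of $\Xan$ is $Y^{\an}$. By Lemma \ref{lem bc}, $\pi_*$ is exact and commutes with restriction to $\Xan$. It thus suffices to construct $\tr\colon\pi_*\F^p\to\F^p$ on $\Xsa$ with $\tr\circ\pi^*=d$.

Let $\omega$ be a section of $\pi_*\F^p$ near $\xi$, and put $L=\kappa(\xi)^h$. Let $y_1,\dots,y_d$ be the $\overline L$-points of the fiber of $Y$, listed with multiplicities. Define
\[
\tr(\omega)_\xi=\sum_iy_i^*\omega\in F^p(\overline L).
\]
For a finite extension $L'/L$, the norm $K_p^M(L')\to K_p^M(L)$ becomes, in $K^M_p(\overline L)$, the sum over all embeddings multiplied by the inseparable degree \cite[Section 7.3]{GS}. Grouping the $y_i$ by the points of $Y\times_X\Spec L$, we see that $\tr(\omega)_\xi$ lies in $F^p(L)=\F^p_\xi$.

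We check that these germs form a section. Let $\nu\colon X'\to X$ be the normalization in a finite normal extension containing the function field of $Y$. The embeddings of that function field, repeated according to the inseparable degree, give $X$-morphisms $s_1,\dots,s_d\colon X'\to Y$. The identity $N_{Y/X}(b)=\prod s_i^*b$ holds for every polynomial $b$ with coefficients in $\pi_*\Oc_Y$, since it holds generically. So the $s_i$ list every geometric fiber with its multiplicities. Hence the pullback of $\tr(\omega)$ along $\nu$ is the section $\sum s_i^*\omega$.

Now choose a local section $\omega'$ of $\F^p$ with germ $\tr(\omega)_\xi$ at $\xi$. Then $\nu^*\omega'=\sum s_i^*\omega$ near $\nu^{-1}(\xi)$. Since $\nu$ is closed, this holds over a neighborhood of $\xi$. There $\omega'=\tr(\omega)$ by Lemma \ref{lem F}(ii).
\end{proof}

\begin{thm}\label{thm limit}
For every scheme $X$, each group $\HH^q(C(X))$ is killed by a power of $e$. If $X$ admits a closed embedding into a toric variety, the same holds for the kernel and cokernel of
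\[
\varinjlim_\varphi\HH^{p,q}(P_\varphi,R)\to\HH^{p,q}(\Xan,R).
\]
\end{thm}

\begin{proof}
The second statement follows from the first by Proposition \ref{prop sa}. Call a complex \emph{negligible} if each of its cohomology groups is killed by a power of $e$. We use induction on $n=\dim X$. If $X'\to X$ is projective and an isomorphism away from closed subsets of dimension less than $n$ on both sides, then $C(X)\to C(X')$ has negligible cone, by Lemma \ref{lem descent}(i). Passing to reduced irreducible components and applying Chow's lemma, we may assume that $X$ is open in an integral projective scheme $\overline X$.

Let $\ell\neq\operatorname{char}K$ be a prime. By Gabber's theorem \cite[Theorem 2.1]{IT}, there is a projective alteration $\overline Y\to\overline X$ of degree $d$ prime to $\ell$ such that $\overline Y$ is smooth over a finite extension of $K$ and the preimage of $\overline X\setminus X$ is the support of a relative strict normal crossings divisor. Let $Y$ be the preimage of $X$. Then $C(Y)$ is acyclic by Proposition \ref{prop snc}.

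By the flattening theorem \cite[I, Th\'eor\`eme 5.2.2]{RG}, there is a blow-up $X'\to X$ over which the strict transform $Y'$ of $Y$ is flat, hence finite of degree $d$. As $Y'\to Y$ is projective and birational, $C(Y')$ is negligible. By Lemma \ref{lem trace}, $\HH^q(C(X'))$ is killed by $de^N$ for some $N$. After increasing $N$, so is $\HH^q(C(X))$. Thus the annihilator of $\HH^q(C(X))$ in $\Z$ is not contained in $\ell\Z$. This holds for all $\ell\neq\operatorname{char}K$, so the annihilator contains a power of $e$.
\end{proof}

\begin{rem}\label{rem counter}
The argument in \cite[Remark 5.10]{Jell} uses that $\HH^{1,1}$ vanishes for every tropical curve in $\T^n$. This is not so. Assume $|2|=1$ and embed $\A^1$ into $\A^2$ by $t\mapsto(t^2-t,t^2+t)$. The tropicalization $P$ consists of four rays from the origin. Those in the directions $(-1,0)$, $(0,-1)$ and $(-1,-1)$ have endpoints in $\T^2$, at which $\F^1$ vanishes. The Mayer--Vietoris sequence for $P\cap\R^2$ and neighborhoods of the three endpoints gives
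\[
\HH^{1,1}(P,\R)=\operatorname{coker}\big(\R^2\to\R^3,\ (a,b)\mapsto(a,b,a+b)\big)\cong\R .
\]
By Theorem \ref{thm limit}, all classes in the infinite-dimensional group considered in that remark do come from tropicalizations.
\end{rem}

\section{Smooth tropicalizations}\label{sec smooth}

In this section, $K'$ is a complete algebraically closed extension of $K$ with value group $\R_{>0}$. Weights and initial degenerations are computed over $K'$, as in \cite{Gub}. For a closed subscheme $Z$ of a torus, $Z_w$ denotes the affinoid fiber of $Z^{\an}$ over $w\in\Trop(Z)$.

\subsection{The fibers of the tropicalization map}

Following \cite{JSS}, we call $P_\varphi$ \emph{smooth} if its weights are one and it is locally isomorphic to an open subset of $\T^k\times B$, where $B$ is the Bergman fan of a loopless matroid. The local isomorphisms and their inverses are required to be integral extended affine maps. We work with a condition that turns out to be weaker.

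\begin{defn}\label{defn matroidal}
A reduced closed subscheme $Z$ of a torus is \emph{matroidal at} $w\in\Trop(Z)$ if the following two conditions hold.
\begin{enumerate}
\item All irreducible components of $Z$ that meet $Z_w$ have the same dimension $d$.
\item In some basis $x_1,\dots,x_m$ of the character lattice, the star of $\Trop(Z)$ at $w$ is a Bergman fan with weights one.
\end{enumerate}
A closed embedding $\varphi\colon X\to Y_\Sigma$ is \emph{orbitwise smooth} if each $(X\cap O(\sigma))_{\mathrm{red}}$ is matroidal at all points of its tropicalization.
\end{defn}

\begin{lem}\label{lem degree}
Let $B\to A$ be a finite map of $K'$-affinoid algebras. Assume that $B$ is a normal domain and that $A$ is reduced of pure dimension $\dim B$. If the map is an isomorphism over a non-empty affinoid subdomain, then it is an isomorphism.
\end{lem}

\begin{proof}
Every minimal prime of $A$ lies over $(0)$. So $A$ is a torsion-free $B$-module, and its generic rank is one. Hence $B\subset A\subset\operatorname{Frac}(B)$, and $A=B$ by normality.
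\end{proof}

\begin{prop}\label{prop fiber}
Let $Z$ be matroidal at $w$. Order the basis so that $x_1,\dots,x_d$ are linearly independent on a maximal cone of the star. Let $r_j$ be the value of $|x_j|$ on $Z_w$, and let $\|\cdot\|$ be the Gauss norm with these radii. Then there are $\ell_1,\dots,\ell_m\in K[x_1,\dots,x_d]$ of degree at most one, with $\|\ell_j\|=r_j$ and with $\ell_j=x_j$ for $j\leq d$, such that $|x_j-\ell_j|<r_j$ on $Z_w$ and the projection
\[
(x_1,\dots,x_d)\colon Z_w\to W:=\{|\ell_j|=r_j\text{ for all }j\}\subset\A^{d,\an}
\]
is an isomorphism.
\end{prop}

\begin{proof}
We first work over $K'$ and rescale the $x_j$ so that $w=0$. The scheme $Z_{K'}$ has no embedded components. Its components that meet the fiber are generically reduced, since the weights are one. So the affinoid algebra $A$ of the fiber is reduced of pure dimension $d$.

Let $\mathcal Z$ be the closure of $Z_{K'}$ in the torus over $K'^\circ$, and let $\mathcal A\subset A^\circ$ be the completion of its coordinate ring. The special fiber $\mathcal Z_s$ has pure dimension $d$, and its weighted tropicalization is the star at $w$ \cite[Sections 10 and 13]{Gub}. A Bergman fan carries only constant balanced weights \cite[Lemma 2.4]{FR}, so $\mathcal Z_s$ is irreducible and generically reduced. By Katz and Payne \cite[Proposition 4.2]{KP}, a variety whose tropicalization is a Bergman fan with weights one is the intersection of the torus with an affine linear space. The functions $x_1,\dots,x_d$ are coordinates on this space. Thus $(\mathcal Z_s)_{\mathrm{red}}$ is given by equations $x_j=\lambda_j(x_1,\dots,x_d)$, with non-zero $\lambda_j$ of degree at most one.

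Lift $\lambda_j$ to a polynomial $\ell_j$ of degree at most one over $K'^\circ$. It is invertible in $\mathcal A$, so we obtain a map
\[
\mathcal B:=K'^\circ\langle x_1,\dots,x_d,(\ell_1\cdots\ell_m)^{-1}\rangle\to\mathcal A
\]
of admissible algebras. On special fibers it is finite, and an isomorphism over a dense open subset. Hence it is finite, and by flatness it is an isomorphism over the corresponding formal open subset. The special fiber of $\mathcal B$ is smooth and integral, so $B=\mathcal B\otimes K'$ is a normal domain with $B^\circ=\mathcal B$. Lemma \ref{lem degree} gives $A=B$, which proves the proposition over $K'$. It also gives $\mathcal A=\mathcal B$, so $\mathcal Z_s$ is reduced.

To descend to $K$, we undo the rescaling. Let $I$ be the ideal of $Z$. Since $\mathcal Z_s$ is reduced, $I\otimes K'$ contains elements $x_j-\ell_j+h_j$ with $\|h_j\|<r_j$. Let $V\subset K'$ be the $K$-span of $1$ and the coefficients of all $\ell_j$ and $h_j$. As $V$ is finite-dimensional and $K$ is complete, for every $\varepsilon>0$ there is a $K$-linear map $\theta\colon V\to K$ with $\theta(1)=1$ and norm at most $1+\varepsilon$. Applying $\theta$ to the coefficients gives $x_j-\theta\ell_j+\theta h_j\in I$, with $\|\theta h_j\|<r_j$ for small $\varepsilon$. So $|\ell_j-\theta\ell_j|<r_j$ on the fiber over $K'$. The image of that fiber contains the Gauss point, whence $\|\ell_j-\theta\ell_j\|<r_j$. We may therefore replace $\ell_j$ by $\theta\ell_j$ without changing $W$. The map $Z_w\to W$ is now defined over $K$. It is an isomorphism because it becomes one over $K'$.
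\end{proof}

\begin{lem}\label{lem orbitwise}
If $X$ is a variety and $P_\varphi$ is smooth, then $\varphi$ is orbitwise smooth.
\end{lem}

\begin{proof}
We may assume that $X$ meets the dense torus. Put $n=\dim X$, let $w\in P_\varphi\cap N(\sigma)$, and put $Z=(X\cap O(\sigma))_{\mathrm{red}}$. Stars of Bergman fans and their products with $\R$ are Bergman fans. So there is a chart $h\colon\Omega\to\T^k\times B$ with $h(w)=(-\infty,\dots,-\infty,0)$. After deleting parallel elements of the matroid, $B$ spans its ambient space. Up to constants, the components of $h$ are characters $u_1,\dots,u_k\in S_\sigma\setminus M(\sigma)$ and $x_1,\dots,x_s\in M(\sigma)$. Conversely, every element of $S_\sigma$ agrees on $\Omega$ with a function $\sum a_iu_i+\sum b_jx_j+c$, where $a_i\in\Z_{\geq0}$, $b_j\in\Z$ and $c\in\R$. Evaluation at $w$ shows that the element lies in $M(\sigma)$ if and only if all $a_i$ vanish.

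It follows that over $\Omega$ the set $Z$ is the zero locus of $u_1,\dots,u_k$. It also follows that $x_1,\dots,x_s$ extend to a basis of $M(\sigma)$ whose other elements are constant on $\Omega$. In this basis the star of $\Trop(Z)$ at $w$ is $B\times\{0\}$, which is again a Bergman fan. The components of $Z$ that meet $Z_w$ have dimension at least $n-k$ by Krull's theorem, and at most $\dim B=n-k$ by the Bieri--Groves theorem.

It remains to see that the weights of $\Trop(Z)$ are one. For $k=0$ this is part of the hypothesis. In general we may take $w$ in the interior of a maximal polyhedron, so that $B=\R^{n-k}$, and we work over $K'$. For $c\ll0$, the set $Q=[-\infty,c]^k\times\{0\}$ lies in $h(\Omega)$. Its preimage $X_Q$ in $\trop_\varphi^{-1}(\Omega)$ is compact. It is open and closed in the affinoid domain defined by the same conditions on $(u,x)$ and by large bounds on generators of $S_\sigma$, hence it is affinoid. The morphism
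\[
(u,x)\colon X_Q\to\{|u_i|\leq c_i,\ |x_j|=r_j\},
\]
with the radii determined by $Q$, is a base change of the boundaryless morphism $(u,x)$ on $\trop_\varphi^{-1}(\Omega)$. A boundaryless morphism of affinoid spaces is finite \cite[Corollary 2.5.13]{Ber}. By Proposition \ref{prop fiber}, applied in the dense torus at $h^{-1}(c,\dots,c,0)$, it is an isomorphism over a non-empty affinoid subdomain. By Lemma \ref{lem degree} it is an isomorphism.

Thus the zero scheme of $u$ in $X_Q$ is reduced, so it equals $Z_w$, and $x$ maps it isomorphically onto $\{|x_j|=r_j\}$. The initial degeneration of $Z$ at $w$ is therefore a reduced torus, and the weight is one.
\end{proof}

\subsection{The cohomology of the fibers}

The following argument is an analytic form of deletion and restriction for hyperplane arrangements. For a tropical counterpart, see the proof of Poincar\'e duality in \cite{JSS}. On a subset of $\A^{d,\an}$, we write $\F^p$ for the restriction of the ambient sheaf.

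\begin{prop}\label{prop arrangement}
Let $D\subset\A^{d,\an}$ be the closed polydisc with radii $r_1,\dots,r_d>0$ and Gauss norm $\|\cdot\|$. Let $\ell_1,\dots,\ell_m$ be non-zero polynomials over $K$ of degree at most one, and put $W=\{x\in D:|\ell_i(x)|=\|\ell_i\|\text{ for all }i\}$. Then $\HH^q(W,\F^p)=0$ for $q>0$, and the ring $\bigoplus_p\HH^0(W,\F^p)$ is generated by the classes $\{\ell_i\}$.
\end{prop}

\begin{proof}
For a compact set $V\subset\A^{d-1,\an}$, let $V_{\leq}$ and $V_<$ be the sets of points over $V$ with $|x_d|\leq r_d$ and $|x_d|<r_d$ respectively. Restricting Theorem \ref{thm line} to $V\times[0,r_d]$ and to $V\times[0,r_d)$ gives
\begin{equation}\label{eq discs}
\HH^q(V,\F^p)\cong\HH^q(V_\leq,\F^p),\qquad\HH^{q-1}(V,\F^{p-1})\cong\HH^q_c(V_<,\F^p).
\end{equation}
The second map is the product with the pullback of the generator $\partial\{x_d\}$ of $\HH^1_c(\{|x_d|<r_d\},\F^1)$. Here $\partial$ is the boundary map for the circle $\{|x_d|=r_d\}$ in the closed disc.

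We use induction on $m$, for all $d$ at once. The case $m=0$ follows from \eqref{eq discs}, as $F^0(K)=\Z$ and $F^p(K)=0$ for $p>0$. Let $W'\supset W$ be defined by $\ell_1,\dots,\ell_{m-1}$, and put $U=W'\setminus W$. We may assume $U\neq\emptyset$. Then $\|\ell_m\|$ is attained by a non-constant term. After scaling $\ell_m$ and applying an affine automorphism of $D$, we have $\ell_m=x_d$.

For $i<m$, let $\ell_i''$ be obtained from $\ell_i$ by setting $x_d=0$. Where $|x_d|<r_d$, we have $|\ell_i-\ell_i''|<\|\ell_i\|$. Since $U\neq\emptyset$, this forces $\|\ell_i''\|=\|\ell_i\|$. Hence $U=W''_<$, where $W''\subset\A^{d-1,\an}$ is defined by $\ell_1'',\dots,\ell_{m-1}''$, and $\{\ell_i\}=\{\ell_i''\}$ on $U$. By \eqref{eq discs}, we have exact sequences
\[
\HH^q(W',\F^p)\to\HH^q(W,\F^p)\xrightarrow{\ \partial\ }\HH^{q+1}_c(U,\F^p)\cong\HH^q(W'',\F^{p-1}).
\]
For $q>0$ the outer terms vanish by induction. For $q=0$, the map $\partial$ sends $\{x_d\}\{\ell_{i_1}\}\cdots\{\ell_{i_{p-1}}\}$ to $\pm\{\ell''_{i_1}\}\cdots\{\ell''_{i_{p-1}}\}$, since boundary maps are natural and compatible with products. These classes generate the right-hand term by induction. Together with the induction hypothesis for $W'$, this proves the claim.
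\end{proof}

\begin{thm}\label{thm smooth}
Let $\varphi\colon X\to Y_\Sigma$ be orbitwise smooth. This holds in particular if $X$ is a variety and $P_\varphi$ is smooth. Then
\[
\F^p_R\to\mathrm R\trop_{\varphi*}\F^p_R
\]
is an isomorphism. For every open $\Omega\subset P_\varphi$ with preimage $V\subset\Xan$, pullback gives isomorphisms $\HH^{p,q}(\Omega,R)\cong\HH^{p,q}(V,R)$ and $\HH_c^{p,q}(\Omega,R)\cong\HH_c^{p,q}(V,R)$.
\end{thm}

\begin{proof}
The second sentence is Lemma \ref{lem orbitwise}. As $\trop_\varphi$ is proper, the last statement follows from the statement on sheaves. That one can be checked on fibers, and for $R=\Z$.

Let $w\in P_\varphi\cap N(\sigma)$ and $Z=(X\cap O(\sigma))_{\mathrm{red}}$. The fiber over $w$ is $Z_w$. The isomorphism $Z_w\to W$ of Proposition \ref{prop fiber} preserves completed residue fields. By Proposition \ref{prop sa} and Lemma \ref{lem F}, it identifies the sheaves $\F^p$, and it identifies $\{\ell_j\}$ with $\{x_j\}$. So Proposition \ref{prop arrangement} shows that $\HH^q(Z_w,\F^p)=0$ for $q>0$ and that $\F^p_w\to\HH^0(Z_w,\F^p)$ is surjective.

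By properness, an element of the kernel pulls back to zero over a neighborhood of $w$ in $\Trop(Z)$. Pullback of superforms along a tropical chart is injective \cite[Lemme 3.2.2]{CLD}. Hence the element is zero by \eqref{eq stalk}.
\end{proof}

\section{Applications}\label{sec appl}

\begin{ex}
The identity of any toric variety is orbitwise smooth. Hence $\HH^{p,q}(Y_\Sigma^{\an},R)=\HH^{p,q}(\Trop(Y_\Sigma),R)$ for every fan $\Sigma$ and every $K$, and likewise with compact supports. In particular, $\HH^{p,q}(\PP^{n,\an},\Z)$ is $\Z$ for $0\leq p=q\leq n$ and zero otherwise, and $\HH^{p,q}(\A^{n,\an},\Z)=0$ unless $p=q=0$. This determines the groups singled out at the end of \cite{Jell}.
\end{ex}

\begin{cor}
Let $X$ be a variety of dimension $n$ such that $P_\varphi$ is smooth.
\begin{enumerate}
\item The groups $\HH^{p,q}(\Xan,\Z)$ and $\HH_c^{p,q}(\Xan,\Z)$ are finitely generated. Integration gives a perfect pairing between $\HH^{p,q}(\Xan,\R)$ and $\HH_c^{n-p,n-q}(\Xan,\R)$.
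\item Let $X$ be smooth and $K$ non-trivially valued. For an algebraic cycle $Z$ on $X$, Liu's class $\cyc(Z)$ is the pullback of the Poincar\'e dual of the tropicalization of $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
The statements in (i) hold on $P_\varphi$, by constructibility of $\F^p$ and by \cite[Theorem 4.33]{JSS}. They transfer by Theorem \ref{thm smooth}, since $\trop^*$ respects products and integrals \cite[Section 7]{Jell}.

For (ii), Liu \cite{Liu} shows that $\int_{\Xan}\cyc(Z)\wedge\omega=\int_{Z^{\an}}\omega$ for all $d''$-closed forms $\omega$ with compact support and complementary bidegree. By Theorem \ref{thm smooth}, $\cyc(Z)=\trop^*\gamma$ for some $\gamma$. Taking $\omega=\trop^*\beta$ gives $\int_{P_\varphi}\gamma\wedge\beta=\int_{\Trop_\varphi(Z)}\beta$ for all $\beta$, which is the claim.
\end{proof}

\section{Open questions}\label{sec open}

Theorem \ref{intro1} is not complete for integral coefficients in positive characteristic.

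\begin{question}
Is the map in Theorem \ref{intro1} always bijective for $R=\Z$?
\end{question}

By Proposition \ref{prop snc}, the answer is positive if $X$ has a smooth projective compactification with strict normal crossings boundary. The factor $e$ enters the proof of Theorem \ref{thm limit} only through the degree of an alteration. It disappears whenever the alterations used there can be chosen birational.

\begin{question}
Does Theorem \ref{intro1} hold over every semialgebraic open subset of a tropicalization?
\end{question}

Our proof does not give this, because it resolves only the boundary of $X$ and uses no models over the valuation ring.

\begin{thebibliography}{IKMZ19}

\bibitem[Ber90]{Ber} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

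\bibitem[CC83]{CC} M.~Carral, M.~Coste, Normal spectral spaces and their dimensions, \emph{J. Pure Appl. Algebra} 30 (1983).

\bibitem[CLD12]{CLD} A.~Chambert-Loir, A.~Ducros, Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich, arXiv:1204.6277v1.

\bibitem[CEY20]{CEY} P.~Cubides Kovacsics, M.~Edmundo, J.~Ye, Cohomology of algebraic varieties over non-archimedean fields, arXiv:2005.11229.

\bibitem[Del85]{Delfs} H.~Delfs, The homotopy axiom in semialgebraic cohomology, \emph{J. Reine Angew. Math.} 355 (1985).

\bibitem[FGP14]{FGP} T.~Foster, P.~Gross, S.~Payne, Limits of tropicalizations, \emph{Israel J. Math.} 201 (2014).

\bibitem[FR13]{FR} G.~Fran\c{c}ois, J.~Rau, The diagonal of tropical matroid varieties and cycle intersections, \emph{Collect. Math.} 64 (2013).

\bibitem[GS06]{GS} P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.

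\bibitem[Gub13]{Gub} W.~Gubler, A guide to tropicalizations, \emph{Contemp. Math.} 589 (2013).

\bibitem[HL16]{HL} E.~Hrushovski, F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, 2016.

\bibitem[IT14]{IT} L.~Illusie, M.~Temkin, Expos\'e X: Gabber's modification theorem (log smooth case), \emph{Ast\'erisque} 363--364 (2014).

\bibitem[IKMZ19]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, I.~Zharkov, Tropical homology, \emph{Math. Ann.} 374 (2019).

\bibitem[Jel19]{Jell} P.~Jell, Tropical cohomology with integral coefficients for analytic spaces, arXiv:1909.12633.

\bibitem[JSS19]{JSS} P.~Jell, K.~Shaw, J.~Smacka, Superforms, tropical cohomology, and Poincar\'e duality, \emph{Adv. Geom.} 19 (2019).

\bibitem[JW18]{JW} P.~Jell, V.~Wanner, Poincar\'e duality for the tropical Dolbeault cohomology of non-archimedean Mumford curves, \emph{J. Number Theory} 187 (2018).

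\bibitem[KS90]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KP11]{KP} E.~Katz, S.~Payne, Realization spaces for tropical fans, Abel Symp. 6, Springer, 2011; arXiv:0909.4582.

\bibitem[Kel17]{Kelly} S.~Kelly, Voevodsky motives and $l$dh-descent, \emph{Ast\'erisque} 391 (2017).

\bibitem[Liu20]{Liu} Y.~Liu, Tropical cycle classes for non-archimedean spaces and weight decomposition of de Rham cohomology sheaves, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem[MS15]{MS} D.~Maclagan, B.~Sturmfels, \emph{Introduction to tropical geometry}, AMS, 2015.

\bibitem[Mik20]{Mik} R.~Mikami, On tropical cohomology of smooth algebraic varieties, arXiv:2009.04690.

\bibitem[MV99]{MV} F.~Morel, V.~Voevodsky, $\A^1$-homotopy theory of schemes, \emph{Publ. Math. IH\'ES} 90 (1999).

\bibitem[RG71]{RG} M.~Raynaud, L.~Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971).

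\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}

\end{document}
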